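\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Splitting a contraction without Reidemeister moves]
{Splitting a contraction of an iterated simple curve without Reidemeister moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chambers and Liokumovich showed that a simple closed curve on an orientable
Riemannian surface can be contracted through curves of length less than $L$
whenever one of its iterates can. We give a short proof of this theorem. We count
certain resolutions of a curve modulo $2$, and deduce from one polynomial identity
that the count is unaffected by changes inside a small ball.
\end{abstract}

\maketitle

\section{Introduction}

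In \cite[Theorem 1.2]{CL1}, Chambers and Liokumovich turned a contraction of a
doubled curve on an orientable surface into a contraction of the curve itself, with
an arbitrarily small increase in the length bound. They later treated all iterates
of a simple curve. In this article we give a simpler proof of that second result:

\begin{theorem}[\cite{CL3} Theorem 1.2]
\label{thm:main}
Let $\gamma$ be a simple closed curve on an orientable Riemannian surface $M$, with
or without boundary. Let $m$ be a nonzero integer, and write $m\gamma$ for the
$m$-fold iterate of $\gamma$. If $m\gamma$ has a contraction through curves of
length less than $L$, then so does $\gamma$.
\end{theorem}

The proof in \cite{CL3} uses parametric multijet transversality and normal forms of
singularities to break the contraction into Reidemeister moves. It then builds a
graph of resolutions, with a separate table of edges for each type of move. The
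tables are inspected to find isotopies and vertex degrees, and the handshaking lemma
is applied to the graph.

From \cite{CL3} we keep the spiral perturbation of $m\gamma$ and the idea, which
goes back to \cite{CL1}, of resolving all double points and arguing by parity.
We attach to a single curve a number $\nu$ modulo $2$, and show in one computation
(Lemma \ref{lem:disc}) that $\nu$ survives a change inside a small ball, however
many crossings are involved. It is then enough to move a polygon one vertex at a
time. The singularity theory, the Reidemeister moves and the graph all drop out, as
does the need to round corners and control the resulting lengths.

The algebra that we use is classical, and we prove what we need of it. The number
$\nu$ is a version modulo $2$ of Kauffman's bracket state sum \cite{Ka}; see
\cite{FK} for a bracket of curves on surfaces without length constraints.
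Lemma \ref{lem:disc} combines the Pl\"ucker relation, in the familiar form of a sum
over orientations, with Kempe's basis of noncrossing pairings (\cite{Ke}, see
\cite[Theorem 2.2]{HMSV}). The last section records what remains open.

\section{Preliminaries}

Curves and homotopies are piecewise smooth, and we may assume that $m\geq 1$. A
closed curve is \emph{short} if its length is less than $L$. Two curves are
\emph{equivalent} if they are homotopic through short curves, and a curve is
\emph{trivial} if it is equivalent to a constant curve. Triviality does not depend
on parametrization or direction.

We are given a contraction $H_t$ of $m\gamma$ through short curves, and must show
that $\gamma$ is trivial. If $M$ has boundary, we push $H$ slightly inwards by the
flow of a vector field. The curves stay short, and $\gamma$ is replaced by an
equivalent simple curve. We may therefore work in the interior of $M$.

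Every sufficiently small closed ball about a point is a smooth disc, any two points
of which are joined by a unique minimizing geodesic. This \emph{segment} lies in the
ball and depends smoothly on its ends (see \cite[Chapter 3]{dC}). We call a ball
\emph{convex} if it and all smaller concentric balls have these properties.

\begin{lemma}
\label{lem:straighten}
If an arc of a short curve lies in a convex ball, then replacing it by the segment
with the same ends gives an equivalent curve. In particular, a short curve
contained in a convex ball is trivial.
\end{lemma}

\begin{proof}
Let the arc be $\alpha:[0,1]\to M$. At time $s$, replace $\alpha|_{[0,s]}$ by the
segment from $\alpha(0)$ to $\alpha(s)$. The length never exceeds its initial
value.
\end{proof}

A \emph{polygon} is a cyclic sequence of vertices joined by segments, such that any
three consecutive vertices lie in the interior of a convex ball. It is
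\emph{generic} if its vertices are distinct and its only self-intersections are
transverse double points away from the vertices. A \emph{move} changes the position
of one vertex, the old position, the new position and the two neighbouring vertices
all lying in the interior of one convex ball.

The curve $\gamma$ has simple inscribed polygons of arbitrarily small mesh. This is
clear for a smooth embedding, and holds for every Jordan curve by
\cite[Theorem 2.2]{BG}. Let $\gamma'=p_1\cdots p_n$ be such a polygon. Its
partition, repeated $m$ times, divides the domain of $H_t$ into $mn$ intervals. We
take the mesh so small that every $H_t$ maps any two adjacent intervals into the
interior of a convex ball. The short polygons with $mn$ vertices form an open set
$U\subset M^{mn}$, and those inscribed in the curves $H_t$ form a path in $U$ from
$m\gamma'$ to a constant polygon. By Lemma \ref{lem:straighten}, $\gamma'$ is
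equivalent to $\gamma$.

Since $M$ is orientable, $\gamma'$ has a left side. On the segment that bisects the
left angle at $p_i$, choose points $p_i^1,\dots,p_i^m$, in this order and very close
to $p_i$. The \emph{spiral} is the polygon
\[
c_0=p_1^1\cdots p_n^1\;p_1^2\cdots p_n^2\;\cdots\;p_1^m\cdots p_n^m .
\]
Two of its sides that join the same two bisectors cross exactly when their ends come
in opposite orders. Hence $c_0$ is generic and has $m-1$ double points
$q_1,\dots,q_{m-1}$, where $q_j$ is the crossing of $p_n^jp_1^{j+1}$ with the
closing side $p_n^mp_1^1$. As the chosen points are close to the $p_i$, the spiral
lies in the same component of $U$ as $m\gamma'$, and each polygon
$p_1^j\cdots p_n^j$ is equivalent to $\gamma'$.

\begin{lemma}
\label{lem:chain}
There are short generic polygons $c_0,c_1,\dots,c_k$, each obtained from the
previous one by a move, such that $c_0$ is the spiral and $c_k$ lies in a convex
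ball.
\end{lemma}

\begin{proof}
From a polygon in $U$ we can reach all nearby polygons by moving the vertices one
at a time, without leaving $U$. By connectedness, a finite sequence of moves in $U$
leads from $c_0$ to a constant polygon. Small changes in the new vertices give
another sequence of moves in $U$, ending in a convex ball. We make these changes in
order, keeping the polygon generic at each step. This is possible because a new
vertex only has to avoid finitely many geodesic arcs: the unchanged sides, and the
geodesics from either neighbour through another vertex or a double point.
\end{proof}

\section{Definition of the invariant $\nu$}

Let $c$ be a short generic polygon. Its double points cut it into \emph{edges}. Four
ends of edges meet at each double point, and $c$ joins each of them to the opposite
one. There are two other ways to join them in pairs, and a \emph{resolution} is a
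choice of one of these two at every double point. A resolution assembles the edges
into closed curves, which we call its \emph{loops}. Rounding the corners would make
the loops simple and disjoint, but we leave them as they are. Their lengths add up
to the length of $c$, so all of them are short. Define
\[
\nu(c)=\#\{\text{resolutions of $c$ with exactly $m$ loops, none of them trivial}\}
\bmod 2 .
\]
If $c$ lies in a convex ball, then $\nu(c)=0$ by Lemma \ref{lem:straighten}.

\begin{lemma}
\label{lem:spiral}
If $\gamma$ is not trivial, then $\nu(c_0)=1$.
\end{lemma}

\begin{proof}
The resolution that respects the direction of $c_0$ has the $m$ loops
$\gamma_j=p_1^j\cdots p_n^j\,q_j\,q_{j-1}$, where $q_0$ and $q_m$ are to be omitted.
By Lemma \ref{lem:straighten}, $\gamma_j$ is equivalent to $p_1^j\cdots p_n^j$, and
so to $\gamma$. Thus this resolution is counted. The loops $\gamma_j$ form a chain,
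with $\gamma_j$ touching $\gamma_{j+1}$ at $q_j$. Each change of choice at a point
$q_j$ therefore merges two loops, and every other resolution has fewer than $m$.
\end{proof}

\section{Proof of Theorem~\ref*{thm:main}}

Let $T$ be a union of $r$ arcs in a closed disc, with $2r$ distinct endpoints on the
boundary and otherwise in the interior. Assume that the arcs meet themselves and
each other only in finitely many transverse double points. Edges and resolutions of
$T$ are defined as before. A resolution now consists of $r$ arcs and possibly some
loops. For a pairing $\mu$ of the endpoints, let $a_\mu(T)$ be the number of
resolutions that have no loops and whose arcs join the endpoints according to $\mu$.

\begin{lemma}
\label{lem:disc}
The parity of $a_\mu(T)$ depends only on $\mu$ and on the pairing $\tau$ of the
endpoints given by the arcs of $T$.
\end{lemma}

\begin{proof}
Number the endpoints $1,\dots,2r$ in order around the boundary, and put
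\[
P_\mu=\prod_{\{i,j\}\in\mu}(z_i+z_j)\in\mathbb F_2[z_1,\dots,z_{2r}].
\]
We claim that
\begin{equation}
\label{eq:identity}
\sum_\mu a_\mu(T)\,P_\mu=P_\tau .
\end{equation}
Given an orientation $o$ of all the edges, let $z^o$ be the product of the $z_i$
over the endpoints at which $o$ points into the disc. We sum $z^o$ over all pairs
$(R,o)$ in which $R$ is a resolution that always joins an incoming end to an
outgoing one.

If $R$ is fixed, then $o$ is a choice of direction on each of its arcs and loops.
An arc from $i$ to $j$ contributes the factor $z_i+z_j$, and a loop contributes the
factor $2=0$. This gives the left side of \eqref{eq:identity}.

If $o$ is fixed, then the number of allowed choices at a double point is $1$ when
each incoming end is opposite an outgoing one, and is $0$ or $2$ otherwise. So the
orientations that survive modulo $2$ are those given by a choice of direction on
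each arc of $T$. This gives the right side.

The arcs of a resolution become disjoint when their corners are rounded. Hence only
\emph{noncrossing} pairings, in which no two pairs alternate around the boundary,
have $a_\mu(T)\neq0$. In the lexicographic order with $z_1>\dots>z_{2r}$, the
leading monomial of $P_\mu$ is the product of the variables $z_{\min(i,j)}$ over
$\{i,j\}\in\mu$. It determines a noncrossing $\mu$, just as the positions of the
opening brackets determine how a string of brackets is matched. The polynomials
$P_\mu$ with $\mu$ noncrossing are therefore linearly independent, and
\eqref{eq:identity} determines their coefficients.
\end{proof}

\begin{proposition}
\label{prop:move}
If two short generic polygons $c$ and $c'$ differ by a move, then $\nu(c)=\nu(c')$.
\end{proposition}

\begin{proof}
Let $B$ be the convex ball in which the move takes place. After shrinking it
slightly, we may assume that $\partial B$ is transverse to both polygons and avoids
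their vertices and double points. If the polygons lie in $B$, then
$\nu(c)=\nu(c')=0$. Otherwise $T=c\cap B$ and $T'=c'\cap B$ are unions of arcs with
the same endpoints, paired in the same way.

Outside $B$ the polygons agree. Fix a resolution of the double points there. Call a
pairing $\mu$ \emph{good} if completing the resolved outside part by the segments
between paired endpoints gives exactly $m$ closed curves, none of them trivial.
By Lemma \ref{lem:straighten}, a loop inside $B$ is trivial, and straightening the
arcs inside $B$ does not affect the triviality of any other loop. So a resolution
of $T$ yields a resolution counted by $\nu(c)$ exactly when it has no loops and its
pairing is good. The same holds for $T'$, with the same good pairings. Our choice
outside $B$ thus contributes
\[
\sum_{\mu\text{ good}}a_\mu(T)\quad\text{to }\nu(c)
\qquad\text{and}\qquad
\sum_{\mu\text{ good}}a_\mu(T')\quad\text{to }\nu(c').
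\]
These agree modulo $2$ by Lemma \ref{lem:disc}. Now sum over the choices outside
$B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref*{thm:main}]
Take $c_0,\dots,c_k$ from Lemma \ref{lem:chain}. By Proposition \ref{prop:move},
$\nu(c_0)=\nu(c_k)=0$. By Lemma \ref{lem:spiral}, $\gamma$ is trivial.
\end{proof}

Orientability was used only to choose a side of $\gamma$, so the proof applies to a
two-sided simple curve on any surface.

It is also observed in \cite{CL3} that the contraction can be taken through simple
curves, apart from the final point. Our argument does not give this supplement
directly, but it follows from Theorem \ref{thm:main} and \cite[Theorem 1.4]{CL2},
applied to $\gamma$ and a tiny circle. That theorem says that two equivalent simple
curves are either isotopic through short curves, or both contractible through short
simple curves.

\section{Open problems}

Conjecture 1 of \cite{CL3} asserts that Theorem \ref{thm:main} holds for every
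closed curve $\gamma$, and we do not settle it here. The obstacle for our method is
Lemma \ref{lem:spiral}: the loops of a resolution never cross themselves, so a
curve with transverse self-intersections is not among them.

\vspace{2mm}

\noindent\textbf{Question.} Is there a count of partial resolutions, in which some
double points are left alone, that is invariant under moves and takes the place of
$\nu$ for an arbitrary closed curve?

\end{document}
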